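\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Densities for the fractional heat equation]{Densities for the fractional heat equation from a single Gaussian variable}
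\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deya and Tindel proved that the solution of a non-degenerate heat equation driven by fractional Brownian motion with $H>1/2$ has a density at each interior point, and that this density is smooth when the nonlinearity is composed with a regularizing kernel. We give a short proof of both theorems, which also shows that the kernel is not needed. We freeze all of the noise except one Gaussian variable acting just before the observation time. No Malliavin calculus is used.
\end{abstract}

\maketitle

\section{Introduction}

Parabolic equations perturbed by a signal whose H\"older exponent exceeds $1/2$ can be solved path by path \cite{MN,GLT,DGT}. For a fractional Brownian signal, densities of the solution were first obtained by Deya and Tindel \cite{DT}. Later work has treated H\"ormander conditions, for Brownian \cite{GH} and for fractional \cite{NO} noise. These papers rest on Malliavin calculus, where smoothness of a density requires moments of the linearized equation. Such moments have become a subject of their own \cite{GR,BGS}.

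\smallskip

The purpose of this note is to reach the theorems of \cite{DT} by a more elementary route. The equation under study is
\begin{equation}\label{eq:main}
Y_t=S_t\vp+\sum_{i=1}^d\int_0^t S_{t-u}\,Lf_i(Y_u)\,dB^i_u,\qquad t\in[0,T].
\end{equation}
Here $S$ is the Dirichlet heat semigroup on $(0,1)$, the $B^i$ are independent fractional Brownian motions with Hurst parameter $H\in(1/2,1)$, the functions $f_i:\R\to\R$ act by composition, and $L$ is a bounded linear operator on $\cac([0,1])$. For every continuous $\vp$, every $t\in(0,T]$ and every $\xi\in(0,1)$, we prove the following.
\begin{enumerate}
\item If $L=\Id$ and the $f_i$ have three bounded derivatives and no common zero, then $Y_t(\xi)$ has a density (Theorem \ref{thm:existence}).
\item If $L$ preserves positivity, $L\one>0$ on $(0,1)$, the $f_i$ have bounded derivatives of all orders and one of them is bounded below by a positive constant, then $Y_t(\xi)$ has a smooth density (Theorem \ref{thm:smooth}).
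\end{enumerate}
These statements contain the two main theorems of \cite{DT}. The second one is proved there for regularizing $L$ only, whereas we allow $L=\Id$.

\smallskip

The idea is to isolate one standard Gaussian variable $Z$ which affects the noise only after time $t-\ep$. Once the rest of the noise is frozen, $Y_t(\xi)=\ep^Hg(Z)$ for a function $g$ of one real variable. Outside an event of probability smaller than any power of $\ep$, the equation on $[t-\ep,t]$ is a small perturbation of the heat flow, so that $g$ is almost affine. A change of variables then gives the density. For smoothness, we integrate by parts in $Z$ to estimate the characteristic function at frequency $\theta$. With $\ep=1/|\theta|$, each integration gains a factor $|\theta|^{H-1}$.

This removes most of the steps of \cite{DT}: the global estimates on the linearized equation, the representation of the derivative by a two-parameter flow, the moments of Malliavin derivatives of all orders, and the negative moments obtained from the interpolation inequality of \cite{BH}. Our only global estimate is a bound on $\sup_{t,\xi}|Y_t(\xi)|$. Beyond calculus in Banach spaces, we quote Young's inequality, Fernique's theorem and the moving average representation of $B$.

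\smallskip

Several ingredients have precedents. Estimating a characteristic function on a final interval whose length depends on the frequency is the method of Fournier and Printems \cite{FP}; see \cite{OT} for additive Volterra noise. These authors compare the solution with one Euler step, which limits the regularity they can reach. For Brownian diffusions, localization to a final interval is combined with Malliavin's integration by parts in \cite{DM,HKY}. Conditioning a Gaussian measure on lines is the stratification method of \cite{DLS}, and differentiation through the implicit function theorem is as in \cite{NS,DT}. Our weighted H\"older spaces are classical for analytic semigroups \cite{Lun}, and time weights are used for Young equations in \cite{ALT}. Formula \eqref{eq:ibp} is a version of the pathwise mild formula of \cite{PV}, and the derivation of \eqref{eq:global} follows the finite dimensional one in \cite{HN}.

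\smallskip

Section \ref{sec:setting} introduces the path space, the convolutional integral and the variable $Z$. In Section \ref{sec:existence} we solve the equation, differentiate it with respect to $Z$ and deduce that a density exists. Smoothness is the object of Section \ref{sec:smooth}.

\medskip

\noindent\textbf{Notation.} We fix $\ga\in(1/2,H)$ and $\ka\in(1-\ga,\ga)$. The choice $\ka=1/2$ suffices everywhere except in Remark \ref{rk:same}. We write $[x]_\ga$ for the $\ga$-H\"older seminorm of a path on its interval of definition. The class $\cac^{k,\mathbf b}$ consists of the $k$ times differentiable functions on $\R$ whose derivatives of orders $1,\dots,k$ are bounded; the function itself may be unbounded. Constants $c$ may depend on the data of \eqref{eq:main}, on $\ga,\ka$, on the observation point and on the order of the derivative or moment considered. They never depend on the driving path or on the lengths $\tau,\ep$ of the time intervals.

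\section{Setting}\label{sec:setting}

We work in $E=\cac([0,1])$, with the supremum norm $|\cdot|$. Products, compositions and point evaluations are then immediate to estimate.

\subsection{Weighted H\"older spaces}

For $\psi\in E$ and $t>0$, the function $S_t\psi$ is the convolution of $p_t(\eta)=(4\pi t)^{-1/2}e^{-\eta^2/4t}$ with the odd $2$-periodic extension of $\psi|_{(0,1)}$. Recall that $S_t$ is a positivity preserving contraction of $E$, that $S_t\psi$ vanishes at $0$ and $1$, and that $S_t$ multiplies the Fourier coefficient along $e_n=\sqrt2\sin(\pi n\,\cdot)$ by $e^{-\la_nt}$, where $\la_n=\pi^2n^2$. As $t\to0$, we have $S_t\psi\to\psi$ pointwise on $(0,1)$, and in $E$ if $\psi(0)=\psi(1)=0$. Finally, $\norm{\partial_tp_t}_{L^1(\R)}\le1/t$ gives, in operator norm,
\begin{equation}\label{eq:analytic}
\norm{\dot S_t}\le\frac1t,\qquad
\norm{S_t-S_s}\le\min\Big(2,\frac{t-s}{s}\Big),\qquad 0<s<t.
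\end{equation}

\begin{definition}
For $\tau>0$, let $\ca_\tau$ be the Banach space of paths $y:(0,\tau]\to E$ such that
\[
\norm{y}_\tau:=\sup_{0<t\le\tau}|y_t|+\sup_{0<s<t\le\tau}\Big(\frac{s}{t-s}\Big)^{\ka}|y_t-y_s|<\infty.
\]
We omit the index $\tau$ when it is clear, and write $S\psi$ for the path $t\mapsto S_t\psi$.
\end{definition}

\begin{lemma}\label{lem:algebra}
We have $\norm{yv}\le\norm y\,\norm v$ and $\norm{S\psi}\le3|\psi|$. Moreover,
\begin{align}
\norm{F(y)}&\le c_F(1+\norm y)&&\text{if }F\in\cac^{1,\mathbf b},\label{eq:growth}\\
\norm{F(y)-F(\tilde y)}&\le c_F(1+\norm y+\norm{\tilde y})\norm{y-\tilde y}&&\text{if }F\in\cac^{2,\mathbf b}.\label{eq:lip}
\end{align}
If $F\in\cac^{k+2,\mathbf b}$, then $y\mapsto F(y)$ is of class $\cac^k$ on $\ca_\tau$, and its $j$-th differential is $(v_1,\dots,v_j)\mapsto F^{(j)}(y)v_1\cdots v_j$.
\end{lemma}

\begin{proof}
The product bound and \eqref{eq:growth} are read from the definition, and the bound on $S\psi$ from \eqref{eq:analytic}. For \eqref{eq:lip}, apply \eqref{eq:growth} to $F'$ in the pointwise identity
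\[
F(y)-F(\tilde y)=(y-\tilde y)\int_0^1F'\big(\tilde y+r(y-\tilde y)\big)\,dr.
\]
In the same way, for $j<k$, the Taylor remainder $v^2\int_0^1(1-r)F^{(j+2)}(y+rv)\,dr$ of $F^{(j)}(y+v)$ is $O(\norm v^2)$ as $v\to0$. Continuity of the $k$-th differential follows from \eqref{eq:lip} applied to $F^{(k)}$.
\end{proof}

\subsection{The convolutional integral}

We use Young's theorem in the following form \cite{You}, \cite[Chapter 4]{FH}. On an interval $[s,t]$, let $x$ be real and $\ga$-H\"older, and let $z$ be $\ka$-H\"older with values in a Banach space. As $\ga+\ka>1$, the Riemann--Stieltjes integral of $z$ against $x$ exists, and
\begin{equation}\label{eq:young}
\Big|\int_s^tz_u\,dx_u\Big|\le c\,[x]_\ga(t-s)^\ga\big(|z_s|+(t-s)^\ka[z]_\ka\big).
\end{equation}
Now let $x:[0,\tau]\to\R^d$ be $\ga$-H\"older and let $z=(z^1,\dots,z^d)\in\ca_\tau^d$. We denote by $J(x)z$ the path $t\mapsto\sum_i\int_0^tS_{t-u}Lz^i_u\,dx^i_u$. It is defined by its Fourier coefficients
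\begin{equation}\label{eq:fourier}
\big\langle(J(x)z)_t,e_n\big\rangle=\sum_{i=1}^d\int_0^te^{-\la_n(t-u)}\langle Lz^i_u,e_n\rangle\,dx^i_u,
\end{equation}
where $\int_0^t$ means $\lim_{s\downarrow0}\int_s^t$.

\begin{proposition}\label{prop:J}
Formula \eqref{eq:fourier} defines an element $J(x)z$ of $\ca_\tau$, bilinear in $(x,z)$, whose values vanish at $0$ and $1$. It satisfies
\begin{equation}\label{eq:J}
\norm{J(x)z}_\tau\le c\,\tau^\ga[x]_\ga\norm z_\tau.
\end{equation}
\end{proposition}

\begin{proof}
Put $M=[x]_\ga\norm z_\tau$. If $t/2\le s<t$, then \eqref{eq:young} bounds $|\int_s^tLz^i_u\,dx^i_u|$ by $cM(t-s)^\ga$. If $0\le s<t/2$, we cut at the points $2^{-j}t$ and sum a geometric series to get the same bound. Thus $w_t=\sum_i\int_0^tLz^i_u\,dx^i_u$, extended by $0$ to $t\le0$, is well defined and $[w]_\ga\le cM$. Set
\begin{equation}\label{eq:ibp}
v_t=S_\tau w_t+\int_0^\tau\dot S_r(w_{t-r}-w_t)\,dr,\qquad t\in[0,\tau].
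\end{equation}
By \eqref{eq:analytic} the integral converges in $E$, and $v_t$ vanishes at $0$ and $1$. With $w^n=\langle w,e_n\rangle$, integration by parts gives
\[
\langle v_t,e_n\rangle=w^n_t-\la_n\int_0^te^{-\la_n(t-u)}w^n_u\,du=\int_0^te^{-\la_n(t-u)}\,dw^n_u,
\]
so that $v=J(x)z$. For $s<t$ we have
\[
|(w_{t-r}-w_t)-(w_{s-r}-w_s)|\le2[w]_\ga\min(r,t-s)^\ga\le2[w]_\ga\,r^{\ga-\ka}(t-s)^\ka.
\]
Integrating against $dr/r$, we find $[v]_\ka\le cM\tau^{\ga-\ka}$. Since $v_0=0$, this implies \eqref{eq:J}.
\end{proof}

\subsection{A Gaussian variable near the final time}

By Fernique's theorem \cite{Fer}, $\be\exp(\alpha[B]_\ga^2)<\infty$ for some $\alpha>0$. As only laws are at stake, we may also assume that $B$ is given by the representation of Mandelbrot and Van Ness \cite{MVN},
\begin{equation}\label{eq:mvn}
B_u=c_H\int_\R\big((u-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dW_r,
\end{equation}
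where $c_H>0$ and $W$ is a two-sided Brownian motion in $\R^d$. Put $b=c_H/(H+1/2)$. Given an index $i$ and $\ep\in(0,1)$, let $h:(-\infty,\ep]\to\R^d$ be the path whose only non-zero component is
\[
h^i_u=b\,\ep^{-1/2}\,u_+^{H+1/2}.
\]
Its derivative vanishes for $u\le0$ and is at most $c_H\ep^{H-1}$ on $[0,\ep]$. Hence
\begin{equation}\label{eq:h}
[h]_\ga\le c_H\,\ep^{H-\ga}\le c_H.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\ep<t\le T$ and $s=t-\ep$. The standard Gaussian variable $Z=\ep^{-1/2}(W^i_t-W^i_s)$ is independent of the process
\[
X_u=B_u-Zh_{u-s},\qquad u\in[0,t],
\]
and $X$ coincides with $B$ on $[0,s]$.
\end{lemma}

\begin{proof}
By \eqref{eq:mvn}, $\be[B_uZ]=h_{u-s}$ for $u\in[0,t]$. So $X$ and $Z$ are jointly Gaussian and uncorrelated. The last assertion holds because $h_u=0$ for $u\le0$.
\end{proof}

\section{Existence of the density for non-vanishing vector fields}\label{sec:existence}

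From now on the following assumption is in force.

\begin{hypothesis}\label{hyp:1}
The initial condition $\vp$ lies in $E$, the operator $L$ is bounded on $E$, and the components of $f=(f_1,\dots,f_d)$ belong to $\cac^{3,\mathbf b}$.
\end{hypothesis}

For $\psi\in E$ and a $\ga$-H\"older path $x:[0,\tau]\to\R^d$, the deterministic counterpart of \eqref{eq:main} is
\begin{equation}\label{eq:det}
y=S\psi+J(x)f(y),\qquad y\in\ca_\tau.
\end{equation}
By \eqref{eq:fourier}, it has the flow property: if $y$ is a solution and $0<s<\tau$, then $y_{s+\cdot}$ is a solution with data $(y_s,x_{s+\cdot})$. Note also that $\norm{y_{s+\cdot}}_{\tau-s}\le\norm y_\tau$.

\begin{proposition}\label{prop:wp}
Equation \eqref{eq:det} has a unique solution. There is a constant $c_1$, independent of $\tau,\psi,x$, such that
\begin{align}
1+\norm y_\tau&\le6(1+|\psi|)\qquad\text{if }c_1\tau^\ga[x]_\ga\le1,\label{eq:local}\\
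1+\sup_{t\le\tau}|y_t|&\le6^{\,1+\tau(c_1[x]_\ga)^{1/\ga}}(1+|\psi|)\qquad\text{in all cases.}\label{eq:global}
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:algebra} and \eqref{eq:J}, we can choose $c_1$ so that every solution satisfies
\[
\norm y\le3|\psi|+\tfrac12c_1\tau^\ga[x]_\ga(1+\norm y).
\]
This gives \eqref{eq:local}. Applying \eqref{eq:local} on $1+\lfloor\tau(c_1[x]_\ga)^{1/\ga}\rfloor$ consecutive intervals of equal length gives \eqref{eq:global}.

Let $M\ge1$. By Lemma \ref{lem:algebra} and \eqref{eq:J} again, there is $\sigma=\sigma(M,[x]_\ga)>0$ with the following property: on any interval of length at most $\sigma$, and for any initial value of norm at most $M$, the right side of \eqref{eq:det} is a strict contraction of the closed ball of radius $4M$. Uniqueness follows by taking $M$ larger than $|\psi|$ and the norms of two given solutions, and advancing by steps of length $\sigma$. For existence, let $M$ be the right side of \eqref{eq:global}, and solve on intervals of length $\sigma$ starting at $0,\sigma/2,\sigma,\dots$ Consecutive pieces agree on their overlap, so the glued path is $\ka$-H\"older away from $0$ and is a solution. By \eqref{eq:global}, each new initial value has norm at most $M$.
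\end{proof}

Being built from Picard iterates and Riemann sums, $y_t$ is a measurable function of $\psi$ and $x|_{[0,t]}$. We let $Y$ be the solution on $[0,T]$ with data $(\vp,B)$. The next remark serves only to compare definitions.

\begin{remark}\label{rk:same}
In \cite{DT}, initial conditions and solutions take values in a space $\cb_\alpha=\mathrm{Dom}((-\Delta)^\alpha)\subset L^2(0,1)$ with $\alpha>1/4$, which embeds in $E$. A solution $y$ in the sense of that paper satisfies, by definition, $|y_t-S_{t-s}y_s|\le C(t-s)^\ka$ for some $\ka\in(1-\ga,\ga)$. Let us check that it coincides with ours. The path $v=y-S\vp$, extended by $0$ to negative times, obeys the same bound. With $r=t-s$ and $r_j=2^jr$, we have the finite telescoping sum
\[
v_s=(v_s-S_rv_{s-r})+\sum_{j\ge0}S_{r_j}\big(v_{s-r_j}-S_{r_j}v_{s-2r_j}\big).
\]
Since $\norm{(S_r-\Id)S_{r_j}}\le2^{-j}$ by \eqref{eq:analytic}, it follows that
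\[
|v_t-v_s|\le Cr^\ka+|(S_r-\Id)v_s|\le Cr^\ka\Big(3+\sum_{j\ge0}2^{-j(1-\ka)}\Big).
\]
Thus $y\in\ca_T$. The integral in \cite{DT} is a limit of Riemann sums whose Fourier coefficients are Riemann sums for \eqref{eq:fourier}. So $y$ solves \eqref{eq:det}, and uniqueness applies.
\end{remark}

\subsection{Differentiability in one direction of the noise}

Fix $\xi\in(0,1)$ and an index $i$. For $\ep\in(0,1)$ and $\psi\in E$, put
\begin{equation}\label{eq:a}
R=\ep^{-1/8},\qquad
a_\ep(\psi)=c_H\int_0^1\big[S_{\ep(1-r)}Lf_i(S_{\ep r}\psi)\big](\xi)\,r^{H-1/2}\,dr.
\end{equation}
As $h$ is of class $\cac^1$, the operator $J(h)$ is an ordinary integral, and the substitution $u=\ep r$ shows that $a_\ep(\psi)=\ep^{-H}\,[J(h)f(S\psi)]_\ep(\xi)$. Both of our theorems will follow from the next estimate.

\begin{proposition}\label{prop:affine}
Let $k\ge1$ and $f_1,\dots,f_d\in\cac^{k+2,\mathbf b}$. Let $\psi\in E$ and $x:[0,\ep]\to\R^d$ satisfy $|\psi|\le R$ and $[x]_\ga\le R$. For $\nu\in\R$, let $y(\nu)\in\ca_\ep$ be the solution with data $(\psi,x+\nu h)$, and set
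\[
g(\nu)=\ep^{-H}\,y(\nu)_\ep(\xi).
\]
If $\ep\le\ep_0$, then $g$ is of class $\cac^k$ on $(-R,R)$, and on this interval
\begin{equation}\label{eq:affine}
|g'-a_\ep(\psi)|+\sum_{n=2}^k|g^{(n)}|\le\frac cR.
\end{equation}
The constants $\ep_0>0$ and $c$ do not depend on $\psi$ or $x$.
\end{proposition}

\begin{proof}
Let $|\nu|<R$, and write $y=y(\nu)$ and $J_\nu=J(x)+\nu J(h)$. We have $\ep^H\le\ep^\ga\le R^{-4}$, and $[x+\nu h]_\ga\le cR$ by \eqref{eq:h}. For small $\ep$, the bounds \eqref{eq:J}, \eqref{eq:h}, \eqref{eq:local} and \eqref{eq:growth} therefore give
\begin{equation}\label{eq:sizes}
\norm{J_\nu}\le cR^{-3},\qquad\norm{J(h)}\le c\,\ep^H,\qquad\norm y+\sum_{j=0}^k\norm{f^{(j)}(y)}\le cR.
\end{equation}
In particular, the operator $Av=J_\nu(f'(y)v)$ on $\ca_\ep$ has norm at most $cR^{-2}\le1/2$. The map $(\nu,\tilde y)\mapsto\tilde y-S\psi-J_\nu f(\tilde y)$ is of class $\cac^k$ by Lemma \ref{lem:algebra}, and its differential in $\tilde y$ at the solution is $\Id-A$. By the implicit function theorem and uniqueness, $\nu\mapsto y(\nu)$ is of class $\cac^k$. With $\partial=d/d\nu$, differentiating the equation $n\le k$ times yields
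\begin{equation}\label{eq:derivs}
(\Id-A)\,\partial^ny=nJ(h)\,\partial^{n-1}[f(y)]+J_\nu\big(\partial^n[f(y)]-f'(y)\,\partial^ny\big).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\norm{\partial^ny}\le c\,(R\ep^H)^n,\qquad1\le n\le k.
\end{equation}
Indeed, $\partial^m[f(y)]$ is a sum of products $f^{(j)}(y)\,\partial^{m_1}y\cdots\partial^{m_j}y$ with $m_l\ge1$ and $m_1+\dots+m_j=m$. Only derivatives of $y$ of order less than $n$ remain on the right of \eqref{eq:derivs}. If \eqref{eq:claim} holds for these orders, then by \eqref{eq:sizes} this right side has norm at most
\[
c\,\ep^HR\,(R\ep^H)^{n-1}+cR^{-2}(R\ep^H)^n.
\]
As $\norm{(\Id-A)^{-1}}\le2$, the claim follows by induction. For $n\ge2$ it gives $|g^{(n)}|\le cR\,(R\ep^H)^{n-1}\le cR^{-2}$.

It remains to treat $g'$. We have $\norm{y-S\psi}=\norm{J_\nu f(y)}\le cR^{-2}$, so $\norm{f(y)-f(S\psi)}\le c/R$ by \eqref{eq:lip}. Using \eqref{eq:derivs} and \eqref{eq:claim} with $n=1$, we obtain
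\[
\norm{\partial y-J(h)f(S\psi)}\le\norm{J(h)\big(f(y)-f(S\psi)\big)}+\norm{A\,\partial y}\le c\,\ep^H/R.
\]
Evaluation at $(\ep,\xi)$ completes the proof.
\end{proof}

\subsection{Existence of the density}\label{sec:exi}

Fix also $t\in(0,T]$, and let $s=t-\ep$, $Z$ and $X$ be as in Lemma \ref{lem:split}. From now on, $g$ is the function of Proposition \ref{prop:affine} associated with $\psi=Y_s$ and $x=X_{s+\cdot}$. Both $Y_s$ and $g$ are determined by $X$, hence independent of $Z$. By the flow property,
\begin{equation}\label{eq:rep}
Y_t(\xi)=\ep^Hg(Z).
\end{equation}
Estimate \eqref{eq:affine} is available on the event
\[
G_\ep=\big\{|Y_s|\le R,\ [X]_\ga\le R\big\}\in\sigma(X).
\]

\begin{lemma}\label{lem:bad}
For every $p\ge1$, we have $\bp(G_\ep^c)+\bp(|Z|\ge R/2)\le c\,\ep^p$.
\end{lemma}

\begin{proof}
Since $1/\ga<2$, Fernique's theorem and \eqref{eq:global} show that $\sup_{u\le T}|Y_u|$ has moments of all orders. By \eqref{eq:h}, $[X]_\ga\le[B]_\ga+c_H|Z|$ has moments of all orders, bounded uniformly in $\ep$. Apply Markov's inequality with exponent $8p$.
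\end{proof}

\begin{theorem}\label{thm:existence}
Assume Hypothesis \ref{hyp:1}, and let $t\in(0,T]$ and $\xi\in(0,1)$. For every index $i$ and every Borel set $N\subset\R$ of Lebesgue measure zero,
\[
\bp\big(Y_t(\xi)\in N,\ [Lf_i(Y_t)](\xi)\ne0\big)=0.
\]
In particular, if $L=\Id$ and $f_1,\dots,f_d$ have no common zero, then $Y_t(\xi)$ has a density.
\end{theorem}

\begin{proof}
Let $\delta>0$ and let $\ep$ be small. On the event $G_\ep\cap\{|a_\ep(Y_s)|>\delta\}$, which belongs to $\sigma(X)$, Proposition \ref{prop:affine} with $k=1$ shows that $g'$ does not vanish on $(-R,R)$. The set $\{\nu\in(-R,R):\ep^Hg(\nu)\in N\}$ then has measure zero. Conditioning on $X$ in \eqref{eq:rep}, we get
\[
\bp\big(Y_t(\xi)\in N,\ |a_\ep(Y_{t-\ep})|>\delta\big)\le\bp(G_\ep^c)+\bp(|Z|\ge R)\le c\,\ep.
\]
Now let $\ep\to0$. Since $Y$ is continuous at $t$ and $Y_t$ vanishes at $0$ and $1$, we have $S_{\ep r}Y_{t-\ep}\to Y_t$ in $E$ for each $r\in(0,1)$. By dominated convergence in \eqref{eq:a}, $a_\ep(Y_{t-\ep})\to b\,[Lf_i(Y_t)](\xi)$ almost surely. Fatou's lemma gives
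\[
\bp\big(Y_t(\xi)\in N,\ b\,|[Lf_i(Y_t)](\xi)|>\delta\big)=0,
\]
and $\delta$ was arbitrary.
\end{proof}

\section{Smoothness of the density for positive vector fields}\label{sec:smooth}

We now strengthen our assumptions, so as to bound $a_\ep$ from below and to use Proposition \ref{prop:affine} at every order.

\begin{hypothesis}\label{hyp:2}
In addition to Hypothesis \ref{hyp:1}, the $f_i$ belong to $\cac^{k,\mathbf b}$ for all $k$. The operator $L$ maps non-negative functions to non-negative functions, and $L\one(\xi)>0$ for each $\xi\in(0,1)$.
\end{hypothesis}

The identity satisfies these conditions on $L$. They are also implied by \cite[Hypothesis 2]{DT}, where $L$ has a positive kernel, is continuous from $L^2(0,1)$ to every $\cb_\alpha$, and satisfies $\inf_{(0,1)}L\one>0$. We point out that this last bound has to be read away from the boundary, because elements of $\cb_\alpha$ vanish at $0$ and $1$ when $\alpha>1/4$. Our pointwise condition avoids the difficulty, and it holds for the example $L=S_r$, $r>0$, proposed in \cite{DT}.

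\subsection{Estimate on an oscillatory integral}

We need the principle of non-stationary phase \cite[Chapter VIII]{Ste}, with a constant that does not depend on the interval.

\begin{lemma}\label{lem:phase}
Let $n\ge1$ and $\delta>0$. Let $g$ be a real function of class $\cac^{n+1}$ on an open interval $I$, with $g'\ge\delta$ and $|g^{(j)}|\le1$ for $2\le j\le n+1$. Then, for $q\in\cac_c^\infty(I)$ and $\mu\in\R\setminus\{0\}$,
\[
\Big|\int_Ie^{\imath\mu g(\nu)}q(\nu)\,d\nu\Big|\le c_{n,\delta}\,|\mu|^{-n}\sum_{j=0}^n\norm{q^{(j)}}_{L^1}.
\]
\end{lemma}

\begin{proof}
Put $Dq=(q/g')'$. After $n$ integrations by parts, the integral equals $(\imath/\mu)^n\int_Ie^{\imath\mu g}D^nq$. The function $D^nq$ is a linear combination of $q,\dots,q^{(n)}$ whose coefficients are universal polynomials in $1/g',g'',\dots,g^{(n+1)}$.
\end{proof}

\subsection{Smoothness of the density}

\begin{theorem}\label{thm:smooth}
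Assume Hypothesis \ref{hyp:2}, and suppose that $m:=\inf_\R f_i>0$ for at least one index $i$. Then, for all $t\in(0,T]$ and $\xi\in(0,1)$, the variable $Y_t(\xi)$ has an infinitely differentiable density, which is bounded together with each of its derivatives.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:exi} for this index $i$, and fix $n\ge1$. As $L$ and the semigroup preserve positivity, \eqref{eq:a} gives, for every $\psi\in E$,
\[
a_\ep(\psi)\ge b\,m\inf_{0<r\le\ep}[S_rL\one](\xi).
\]
When $\ep\to0$, the right side tends to $2\delta:=b\,m\,L\one(\xi)>0$. Apply Proposition \ref{prop:affine} with $k=n+1$. For $\ep$ below a deterministic threshold, and on the event $G_\ep$, it shows that $g$ satisfies the assumptions of Lemma \ref{lem:phase} on $I=(-R,R)$.

Choose a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Set $q(\nu)=(2\pi)^{-1/2}e^{-\nu^2/2}\chi(\nu/R)$. The norms $\norm{q^{(j)}}_{L^1}$ are bounded uniformly in $R\ge1$. Conditioning on $X$ in \eqref{eq:rep}, and then using Lemmas \ref{lem:bad} and \ref{lem:phase}, we obtain for $\theta\ne0$
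\begin{align*}
\big|\be\,e^{\imath\theta Y_t(\xi)}\big|
&\le\bp(G_\ep^c)+\bp(|Z|\ge R/2)+\be\Big[\one_{G_\ep}\Big|\int_Ie^{\imath\theta\ep^Hg(\nu)}q(\nu)\,d\nu\Big|\Big]\\
&\le c\,\ep^n+c\,(|\theta|\,\ep^H)^{-n}.
\end{align*}
For large $|\theta|$ we may take $\ep=1/|\theta|$, and the bound becomes $c\,|\theta|^{-n(1-H)}$. Since $H<1$ and $n$ is arbitrary, the characteristic function of $Y_t(\xi)$ decays faster than any power. Fourier inversion concludes the proof.
\end{proof}

\end{document}
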